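# Optimal growth of the spectral radius outside geodesic balls and sharp index estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the bottom $\lambda(R)$ of the spectrum of the Laplacian outside a geodesic ball $B_R$ with the volume growth of a complete manifold. We prove that the logarithm of the volume grows at least like $2\int\sqrt\lambda$, up to an explicit correction. The best constant in this correction is given by the first zero of the Airy function, and no assumption on curvature or growth is needed. As a consequence we find the best constant in the estimate of Bianchini, Mari and Rigoli for $\lambda(R)$ under faster than exponential volume growth. We extend the estimate to general convex growth laws and to manifolds of finite volume, and we determine the second term for the lower limit. We also find the best constant in their index estimate for Schrödinger operators.

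## 1. Introduction

Let $\lambda(R)$ be the bottom of the spectrum of the Laplacian outside the ball $B_R$ of a complete manifold, and let $v(r)$ be the area of $\partial B_r$. Radial test functions give one inequality on the half line for each $R$:

$$\lambda(R)\int f^2v\,dr\le\int (f')^2v\,dr\qquad\text{if } f \text{ has compact support and } f=0\text{ on }[0,R].\tag{1.1}$$

If $\lambda(R)>0$, a single one of these inequalities forces the volume to grow or decay exponentially. This paper determines what they force when taken together. Bianchini, Mari and Rigoli [2] approached the question through the zeros of solutions of $(vz')'+Avz=0$. Here the inequalities (1.1) are instead merged into one Hardy inequality, at the least possible cost.

Everything on $\lambda(R)$ rests on Theorem 4.1. For a manifold of infinite volume with $\lambda(R_0)>0$, it gives, for all large $R$ and all $t>R$,

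$$\log\frac{\operatorname{Vol}(B_t)}{\operatorname{Vol}(B_R)}\ \ge\ 2\int_R^t\!\sqrt\lambda\;-\;\varpi\Big(\int_R^t\!\sqrt\lambda\Big)^{1/3}\Big(\log\frac{\lambda(t)}{\lambda(R)}\Big)^{2/3}-\;C\Big(1+\log\frac{\lambda(t)}{\lambda(R_0)}\Big).$$

Here $C$ is an absolute constant and $-\varpi=-2.3381\ldots$ is the first zero of the Airy function. In Theorem 4.1 the constants $2$ and $\varpi$ and the order of the last term are all optimal.

### 1.1. The geometric setting

Throughout, $M$ is a connected, complete, non compact Riemannian manifold of dimension $m\ge2$. We write $r$ for the distance from a fixed point, $B_R=\{r<R\}$ and $v(R)=\operatorname{Vol}(\partial B_R)$. The spectral radius outside $B_R$ is the non decreasing function

$$\lambda(R)=\lambda_1^\Delta(M\setminus B_R)=\inf\Big\{\frac{\int|\nabla u|^2}{\int u^2}\ :\ 0\ne u\in \mathrm{Lip}_c(\{r>R\})\Big\}.$$

Inequality (1.1), for Lipschitz $f$, follows from the coarea formula, because $f\circ r$ is an $H^1$ limit of admissible functions. To treat infinite and finite volume together, we set

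$$\Gamma(R)=\begin{cases}\log\operatorname{Vol}(B_R)&\text{if }\operatorname{Vol}(M)=\infty,\\ -\log\operatorname{Vol}(M\setminus B_R)&\text{if }\operatorname{Vol}(M)<\infty.\end{cases}$$

In both cases $\Gamma$ increases to $+\infty$. A *Cartan–Hadamard model* is $\mathbb R^m$ with a metric $dr^2+h(r)^2d\theta^2$ of non positive sectional curvature.

### 1.2. Spectral estimates: the main results

When $\Gamma$ grows at most linearly, sharp bounds for $\lambda(R)$ are due to Brooks [4, 5], do Carmo and Zhou [7], and Li and Wang [8]. For faster growth, suppose that

$$1/v\in L^1(+\infty),\qquad v(r)\le\Lambda\exp\{ar^\alpha\log^\beta r\}\quad\text{for large }r,\tag{1.2}$$

with $\alpha\ge1$ and $\beta\ge0$. The main theorem of [2] states that

$$\limsup_{R\to\infty}\frac{\lambda(R)}{R^{2(\alpha-1)}\log^{2\beta}R}\le\frac{a^2\alpha^2}{4}\inf_{c>1}\Big\{c^2\Big(\frac{c+1}{c-1}\Big)^{\frac{4(\alpha-1)}\alpha}\Big\}.\tag{1.3}$$

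See also the monograph [3]; we know of no later improvement. The examples in [2] show that the order of growth is correct, but for $\alpha>1$ they do not reach this constant. The best constant is the following.

**Theorem 1.1.** *Let $\varphi(r)=ar^\alpha\log^\beta r$ with $a>0$, $\alpha>1$, $\beta\in\mathbb R$. If $\limsup_{r\to\infty}\Gamma(r)/\varphi(r)\le1$, then*

$$\limsup_{R\to\infty}\frac{\lambda(R)}{R^{2(\alpha-1)}\log^{2\beta}R}\le\frac{a^2\alpha^2}{4}\Big(\frac{\alpha}{\alpha-1}\Big)^{2(\alpha-1)}.\tag{1.4}$$

*For all $a,\alpha,\beta$ and every $m\ge2$, equality holds on a Cartan–Hadamard model satisfying (1.2).*

**Remark 1.2.** The hypothesis follows from (1.2), but it asks nothing of the areas of spheres. For $\alpha=2$ the factor multiplying $a^2\alpha^2/4$ drops from $(3+2\sqrt2)^2\approx33.97$ in (1.3) to $4$. As $\alpha\to\infty$ it drops from about $123$ to $e^2$.

The constant in (1.4) comes from a tangent line, and this description is valid for other growth laws. Call a positive function $\varphi\in C^1([r_0,\infty))$ *admissible* if

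$$\varphi\text{ is convex},\qquad \varphi(r)/r\to\infty,\qquad \log\varphi'(r)=o(\varphi(r))\quad\text{as }r\to\infty.$$

The slope of the tangent to its graph from the point $(R,0)$ is

$$\varphi^\sharp(R)=\inf_{t>R}\frac{\varphi(t)}{t-R}.$$

**Theorem 1.3.** *Let $\varphi$ be admissible.*

*(i) If $\limsup\Gamma/\varphi\le1$, then $\displaystyle\limsup_{R\to\infty}\frac{4\lambda(R)}{\varphi^\sharp(R)^2}\le1$.*

*(ii) If $\liminf\Gamma/\varphi\le1$, then $\displaystyle\liminf_{R\to\infty}\frac{4\lambda(R)}{\varphi'(R)^2}\le1$.*

*For every admissible $\varphi$ and every $m\ge 2$, each conclusion is an equality on some Cartan–Hadamard model with $1/v\in L^1(+\infty)$ and $v\le\Lambda e^\varphi$ for large $r$.*

For instance, $\varphi(r)=ae^{br}$ has $\varphi^\sharp=e\,\varphi'$. For the growth laws of Theorem 1.1 we also identify the second term in (ii).

**Theorem 1.4.** *Let $\varphi$ be as in Theorem 1.1 and put $q=(\varphi')^2/4$. If $\liminf_{r\to\infty}(\Gamma-\varphi)/\varphi^{1/3}\le0$, in particular if (1.2) holds, then*

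$$\liminf_{R\to\infty}\frac{\lambda(R)-q(R)}{q'(R)^{2/3}}\le\varpi .$$

*In every dimension, equality holds on a Cartan–Hadamard model with $v=\Lambda e^\varphi$ for large $r$.*

The other spectral estimate of [2] concerns $\mathcal L=\Delta+P(x)$ with $P\in C^0(M)$. Let $A(r)$ be the mean of $P$ on $\partial B_r$, and let $\operatorname{ind}_{\mathcal L}(B_r)$ be the number of negative Dirichlet eigenvalues of $-\mathcal L$ on $B_r$.

**Theorem 1.5.** *Let $\varphi(r)=ar^\alpha\log^\beta r$ with $a,\alpha>0$, $\beta\in\mathbb R$, and let $c>1$. Assume that $1/v\in L^1(+\infty)$, $\limsup\Gamma/\varphi\le1$ and $\liminf4A/(\varphi')^2\ge c^2$. Then*

$$\liminf_{r\to\infty}\frac{\operatorname{ind}_{\mathcal L}(B_r)}{\log r}\ge\frac{\alpha}{\log\frac{c+1}{c-1}}.\tag{1.5}$$

*In each even dimension $m\ge4$ the right hand side cannot be increased, even when $v\le e^\varphi$ for large $r$.*

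The constant stated in [2] is half of this one. Under (1.2), the factor $2$ can also be recovered from the oscillation estimate of [2] by counting every nodal interval. The new points in Theorem 1.5 are therefore the weaker volume hypothesis and the optimality.

## 2. Patching and averaging of Hardy weights

A bounded Borel function $W$ on $(T,\infty)$ is a *weight beyond $T$* if

$$\int Wf^2v\,dr\le\int(f')^2v\,dr$$

for every compactly supported Lipschitz $f$ on $[0,\infty)$ that vanishes on $[0,T]$. By (1.1), every constant not exceeding $\lambda(T)$ is a weight beyond $T$.

Both lemmas of this section use the IMS localization formula (see [6, §3.1]); the work lies in choosing the partitions of unity. The first lemma passes from one weight to a possibly much larger one.

**Lemma 2.1.** *Let $R_0\le T<T'$. Let $W$ be a weight beyond $R_0$ and $U$ a weight beyond $T$. Assume that $W\ge w^2$ and $U\ge p^2$ on $(T,\infty)$, where $0<w\le p$. Then there are $\tau\in(0,T'-T]$ and a weight $\widetilde W$ beyond $R_0$ such that, almost everywhere,*

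- *$\widetilde W=W$ on $(R_0,T)$ and $\widetilde W=U$ on $(T+\tau,T')$;*
- *$0\le\widetilde W\le\max\{W,U\}$ on $(T,\infty)$;*
- *$\widetilde W\ge\widetilde w^2$ on $(T',\infty)$, where $\widetilde w=\frac w4e^{p\tau/4}\le p$.*

**Proof.** Put $y(r)=we^{p(r-T)/4}$ and define $D>0$ by $y(T+D)=w+\pi p/2$. Let $\theta=0$ on $[0,T]$, $\theta=(y-w)/p$ on $[T,T+D]$, and $\theta=\pi/2$ afterwards. We have

$$\big((f\cos\theta)'\big)^2+\big((f\sin\theta)'\big)^2=(f')^2+(\theta')^2f^2.$$

Apply the inequality for $W$ to $f\cos\theta$ and the one for $U$ to $f\sin\theta$. Adding them shows that

$$\widetilde W=W\cos^2\theta+U\sin^2\theta-(\theta')^2$$

is a weight beyond $R_0$.

On $(T,T+D)$ we have $\theta'=y/4$ and $y=w+p\theta$. Therefore

$$W\cos^2\theta+U\sin^2\theta\ge\max\Big\{w,\frac{2p\theta}\pi\Big\}^2\ge\frac{y^2}{(1+\pi/2)^2}\ge\frac{y^2}8,$$

so $\widetilde W\ge y^2/16$ there. On $(T+D,\infty)$ we have $\widetilde W=U\ge p^2\ge y(T+D)^2/16$. All the claims follow with $\tau=\min\{D,T'-T\}$. ▲

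The second lemma follows a slowly increasing lower bound for $\lambda$. Let $\kappa$ be positive, continuous and non decreasing. For an interval $I=[T,T']$ put

$$X_I=\int_I\kappa\,dr,\qquad L_I=\log\frac{\kappa(T')^2}{\kappa(T)^2},\qquad G_I=X_I^{1/3}L_I^{2/3}.$$

If $L_I>0$, put also $b_I=(X_I/L_I)^{1/3}$, so that $G_I=b_IL_I$. We call $I$ *balanced* if either $L_I=0$, or $0<L_I\le1$ and

$$L_J\le\frac{150}{b_I}+\frac{27X_J}{b_I^3}\qquad\text{for every interval }J\subset I.\tag{2.1}$$

**Lemma 2.2.** *Let $I=[T,T']$ be balanced, with $\kappa^2\le\lambda$ on $I$. There is a weight $U$ beyond $T$ such that $\kappa(T)^2/4\le U\le\kappa(T')^2$ and*

$$2\int_I\sqrt U\,dr\ge2X_I-\varpi G_I-C_1L_I,\qquad C_1=428^3.$$

**Proof.** We drop the subscript $I$. If $L=0$ or $b<428$, take $U=\kappa(T)^2$. Then

$$2\int_I(\kappa-\sqrt U)\,dr\le2X(1-e^{-L/2})\le XL,$$

and $XL=b^3L^2\le C_1L$ when $L>0$.

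Suppose now that $b\ge428$. Let $\chi(y)$ be the multiple of $\operatorname{Ai}(y-\varpi)$ with unit norm in $L^2(0,\infty)$, extended by zero to $y<0$. It satisfies $\chi(0)=0$ and $-\chi''+y\chi=\varpi\chi$ for $y>0$. Hence

$$\int(\chi')^2dy+\int y\chi^2dy=\varpi.\tag{2.2}$$

Set $\chi_b(y)=b^{-1/2}\chi(y/b)$. Let $x(r)=\int_T^r\kappa$ on $I$, with $x=0$ before $T$ and $x=X$ after $T'$. Define a non decreasing function $\ell$ on $(-\infty,X]$ by $\ell(x(r))=\log\kappa(r)^2$ for $r\in I$, and $\ell(s)=\ell(0)$ for $s<0$.

Given a test function $f$ vanishing on $[0,T]$, put $f_s(r)=\chi_b(x(r)-s)f(r)$. For $s\ge X$ this function is zero. For $s<X$ it vanishes on $[0,r_s]$, where $r_s\in I$ is defined by $x(r_s)=\max\{s,0\}$. Since $e^{\ell(s)}=\kappa(r_s)^2\le\lambda(r_s)$, (1.1) gives

$$e^{\ell(s)}\int f_s^2v\,dr\le\int(f_s')^2v\,dr.$$

We integrate in $s$ and use $\int\chi_b^2=1$ and $\int\chi_b\chi_b'=0$. It follows that

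$$U(r)=\int_0^\infty e^{\ell(x(r)-y)}\chi_b(y)^2dy-\frac{x'(r)^2}{b^2}\int(\chi')^2dy$$

is a weight beyond $T$. Clearly $U\le\kappa(T')^2$, and $U\ge\kappa(T)^2$ on $(T',\infty)$.

On $I$, the inequality $e^{-z}\ge1-z$ yields $U\ge\kappa^2(1-E(x))$, where

$$E(x)=\int_0^\infty\big(\ell(x)-\ell(x-y)\big)\chi_b(y)^2dy+\frac1{b^2}\int(\chi')^2dy\ \ge 0.$$

By monotonicity, $\int_0^X(\ell(x)-\ell(x-y))\,dx\le yL$. Using $X=b^3L$ and (2.2), we get

$$\int_0^XE\,dx\le bL\int y\chi^2dy+\frac X{b^2}\int(\chi')^2dy=\varpi bL.$$

On the other hand, (2.1) gives $\ell(x)-\ell(x-y)\le150/b+27y/b^3$, and so

$$E\le\frac{150}b+\frac{27\varpi}{b^2}\le\frac{214}b\le\frac12 .$$

In particular $U\ge\kappa^2/2$ on $I$. Finally, $2(1-\sqrt{1-E})\le E+E^2$, whence

$$2\int_I(\kappa-\sqrt U)\,dr\le\int_0^X(E+E^2)\,dx\le\Big(1+\frac{214}b\Big)\varpi bL\le\varpi G+C_1L.\qquad▲$$

## 3. Why are the constants optimal?

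This section builds the examples used in Sections 4 and 5. The first proposition realizes any non decreasing profile as a lower bound for $\sqrt\lambda$. Part (a) rests on the integration by parts behind McKean's inequality [10].

For $N>0$, let $\varpi_N$ be the infimum of $\int_0^\infty\big((\chi')^2+\min\{y,N\}\chi^2\big)dy$ over $\chi\in H^1_0(0,\infty)$ with unit $L^2$ norm. Then $\varpi_N\uparrow\varpi$ as $N\to\infty$. Indeed, near-minimizers are bounded in $H^1$ and have mass at most $(\varpi+1)/Y$ on $[Y,\infty)$ when $N\ge Y$. A subsequence therefore converges in $L^2$, and lower semicontinuity applies.

**Proposition 3.1.** *Let $m\ge2$, and let $k$ be positive and non decreasing on $[r_0,\infty)$.*

*(a) There are a Cartan–Hadamard model of dimension $m$ and $\Lambda>0$ such that, for large $R$,*

$$\lambda(R)\ge k(R)^2,\qquad \Lambda^{-1}\le v(R)\exp\Big\{-2\int_{r_0}^Rk\Big\}\le\Lambda.$$

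*In particular $1/v\in L^1(+\infty)$.*

*(b) If $k$ is smooth, one can take $v(R)=\Lambda\exp\{2\int_{r_0}^Rk\}$ for large $R$. For such $R$ and all $N,\gamma>0$,*

$$(k^2)'\ge\gamma\ \text{ on }[R,R+N\gamma^{-1/3}]\quad\Longrightarrow\quad\lambda(R)\ge k(R)^2+\varpi_N\gamma^{2/3}.$$

**Proof.** We first reduce to smooth $k$. Write $k=k(r_0)+\sum_{j\ge0}n_j$, where $n_j$ is non decreasing, zero before $r_0+j$ and constant after $r_0+j+1$. Replace $n_j(r)$ by a smooth average of its values on $[r,r+\delta_j]$, with $\delta_j\le1$ and $\delta_j\sup n_j\le2^{-j}$. The result is a smooth non decreasing $\widetilde k\ge k$ with $\int(\widetilde k-k)\le2$. It suffices to prove (a) for $\widetilde k$.

For smooth $k$, the function $g=\exp\{\frac2{m-1}\int_{r_0}^rk\}$ is convex, and $rg'/g\to\infty$. Its tangent at a large $r_1$ is therefore negative at $0$. Continue $g$ to the left of $r_1$ by this tangent, multiply by a large constant, take the maximum with the function $r$, and smooth the junctions. This gives a smooth convex $h$, equal to $r$ near $0$ and to a multiple of $g$ for large $r$. The curvatures $-h''/h$ and $(1-(h')^2)/h^2$ of the corresponding model are non positive, and $v'/v=2k$ for large $r$.

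Let $R$ be large and $u\in C_c^\infty(\{r>R\})$. On each ray put $z=\sqrt v\,u$. Then

$$\int(\partial_ru)^2v\,dr=\int(z'-kz)^2dr=\int\big((z')^2+(k^2+k')z^2\big)dr\ge\int\big((z')^2+k^2z^2\big)dr.$$

Integrating over the rays proves (a). For (b), use $k(R+y)^2\ge k(R)^2+\gamma\min\{y,N\gamma^{-1/3}\}$ and rescale $y$ by $\gamma^{1/3}$. ▲

For the index we must also suppress the non radial eigenfunctions. We use Berger spheres, which can have prescribed volume and arbitrarily large first eigenvalue, as observed by Urakawa [12] and Tanno [11].

**Proposition 3.2.** *Let $\varphi$ and $c$ be as in Theorem 1.5, and let $m=2d+2\ge4$, $c_1>c$, $0<\varepsilon<1$. There are a complete metric on $\mathbb R^m$ and a continuous radial potential $P$ such that $1/v\in L^1(+\infty)$, $v\le e^\varphi$ and $A=c^2(\varphi')^2/4$ for large $r$, and*

$$\limsup_{r\to\infty}\frac{\operatorname{ind}_{\mathcal L}(B_r)}{\log r}\le\frac\alpha{\log\rho},\qquad\rho=\frac{(c_1+1)(c_1-\varepsilon)}{(c_1-1)(c_1+\varepsilon)}.$$

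**Proof.** Fix a large $T_0$ and define a continuous $\psi$ on $[T_0,\infty)$ as follows. Start from $\psi(T_0)=\varphi(T_0)$. Let $\psi'=-c_1\varphi'$ until $\psi=\varepsilon\varphi$, then let $\psi'=c_1\varphi'$ until $\psi=\varphi$, and repeat. A descent multiplies $\varphi$ by $(c_1+1)/(c_1+\varepsilon)$, and an ascent multiplies it by $(c_1-\varepsilon)/(c_1-1)$. The peaks $T_j$ of $\psi$ thus satisfy $\varphi(T_j)=\rho^j\varphi(T_0)$.

Choose $\eta>0$ with $(1-\eta)c_1^2>c^2$, and a smooth $v$ with $(1-\eta)e^\psi\le v\le e^\psi$. Put $A=c^2(\varphi')^2/4$ on $[T_0,\infty)$. Let $f$ vanish at $T_j$ and $T_{j+1}$, and set $z=e^{\psi/2}f$. The only jump of $\psi'$ between these points is upward. Integration by parts on $[T_j,T_{j+1}]$ therefore gives

$$\int(f')^2e^\psi=\int\Big(z'-\frac{\psi'}2z\Big)^2\ge\int\Big(\frac{c_1^2(\varphi')^2}4-\frac{c_1|\varphi''|}2\Big)z^2 .$$

Since $\varphi''=o((\varphi')^2)$, for large $T_0$ we obtain

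$$\int_{T_j}^{T_{j+1}}\big((f')^2-Af^2\big)v\,dr\ge0.\tag{3.1}$$

Split the round metric of $\mathbb S^{2d+1}$ as $g_H+g_V$ along the Hopf fibration. On spherical harmonics of degree $n$, the Dirichlet integral is $n(n+2d)\|u\|_2^2$, and its vertical part is at most $n^2\|u\|_2^2$. The Hopf field preserves each space of harmonics. Hence $\int|\nabla^Hu|^2\ge2d\int(u-\bar u)^2$ for all $u$, where $\bar u$ is the mean of $u$.

Give $\mathbb R^m$ the metric $dr^2+s(r)^2g_H+h(r)^2g_V$. Here $s=h=r$ near $0$, while for $r\ge T_0$ we take $s=e^{-r}$ and choose $h$ so that $\partial B_r$ has area $v(r)$. Let $P=A(r)$ outside $B_{T_0}$. For $u\in C_c^\infty(\mathbb R^m)$ with spherical mean $\bar u(r)$,

$$\int_{M\setminus B_{T_0}}\big(|\nabla u|^2-Pu^2\big)\ge\int_{T_0}^\infty\big((\bar u')^2-A\bar u^2\big)v\,dr+\int_{M\setminus B_{T_0}}(2de^{2r}-A)(u-\bar u)^2 .$$

The last integral is non negative if $T_0$ is large.

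By (3.1), the quadratic form of $-\mathcal L$ is therefore non negative on those $u\in C_c^\infty(B_r)$ that satisfy two sets of linear conditions:

- $\bar u(T_j)=0$ whenever $T_j<r$;
- $u|_{B_{T_0}}$ is orthogonal to the finitely many Neumann eigenfunctions of $-\mathcal L$ on $B_{T_0}$ with negative eigenvalue.

The number of conditions is $\log\varphi(r)/\log\rho+O(1)$, and it bounds the index. ▲

## 4. Volume estimates: the key result

**Theorem 4.1.** *There is an absolute constant $C$ with the following property. Suppose that $k_0=\sqrt{\lambda(R_0)}>0$. Then there is $R_1\ge R_0$ such that, for all $t>R\ge R_1$ and every non decreasing $\kappa$ on $[R,t]$ with $k_0\le\kappa\le\sqrt\lambda$,*

$$\Gamma(t)-\Gamma(R)\ge2X-\varpi X^{1/3}L^{2/3}-C(1+H),\tag{4.1}$$

*where*

$$X=\int_R^t\kappa\,dr,\qquad L=\log\frac{\kappa(t)^2}{\kappa(R)^2},\qquad H=\log\frac{\kappa(t)^2}{k_0^2}.$$

**Proof.** Note that $0\le L\le H$. We may assume that $\kappa$ is continuous. Otherwise, extend it by $\kappa(R)$ to the left and replace it by its mean over $[r-\delta,r]$. This preserves the hypotheses, does not increase $X$, $L$ or $H$, and recovers $X$ as $\delta\to0$.

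*Step 1: a partition into balanced intervals.* Divide $[R,t]$ into at most $1+L$ intervals with $L_I\le1$. By Hölder's inequality, $\sum G_I\le X^{1/3}L^{2/3}$.

If an interval $I$ is not balanced, pick $J\subset I$ violating (2.1), and split $I$ into $J$ and at most two other intervals. Write $b=b_I$. Then $bL_J>150$ and $X_J<b^3L_J/27$, so $G_J\le bL_J/3$. By Hölder's inequality and concavity, the other pieces contribute at most

$$X_I^{1/3}(L_I-L_J)^{2/3}\le G_I-\tfrac23bL_J.$$

Thus $\sum G_I$ decreases by at least $bL_J/3>50$, while the number of intervals increases by at most $2$.

The process must stop. It ends with balanced intervals $I_j=[t_{j-1},t_j]$, $1\le j\le N$. Since $\varpi>2$,

$$\varpi\sum_{j=1}^NG_{I_j}+50N\le\varpi X^{1/3}L^{2/3}+50(1+L).\tag{4.2}$$

*Step 2: a single weight.* Let $U_j$ be the weight given by Lemma 2.2 for $I_j$, and put $p_j=\kappa(t_{j-1})/2$. Start from the weight $W_0=k_0^2$ beyond $R_0$ and from $w_0=k_0/2\le p_1$.

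For $j=1,\dots,N$, apply Lemma 2.1 on $I_j$ to $W_{j-1}$, $U_j$, $w_{j-1}$, $p_j$. This produces $W_j$, $\tau_j$ and

$$w_j=\tfrac14w_{j-1}e^{p_j\tau_j/4}\le p_j.$$

The induction continues because $p_j$ is non decreasing.

The final weight $W=W_N$ equals $k_0^2$ on $(R_0,R)$ and $U_j$ on $(t_{j-1}+\tau_j,t_j)$. It satisfies $0\le W\le\kappa(t)^2$ everywhere and $W\ge w_N^2$ on $(t,\infty)$. Moreover,

$$w_N\ge4^{-N}\frac{k_0}2,\qquad\sum_jp_j\tau_j=4N\log4+4\log\frac{w_N}{w_0}\le4N\log4+2H.$$

Set $\xi(r)=\int_R^r\sqrt W$ and $\Xi=\xi(t)$. Since $L_{I_j}\le1$, we have $2\sqrt{U_j}\le2\kappa(t_j)\le4\sqrt e\,p_j\le7p_j$. Hence

$$2\Xi\ge\sum_j\Big(2\int_{I_j}\sqrt{U_j}-7p_j\tau_j\Big)\ge2X-\varpi\sum_jG_{I_j}-39N-(C_1+14)H.\tag{4.3}$$

*Step 3: from the weight to the volume.* We claim that

$$\Gamma(t)-\Gamma(R)\ge2\Xi-3N-H-4.\tag{4.4}$$

This is trivial if $\Xi\le1$, so let $\Xi>1$. We insert exponentials of $\xi$ into

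$$\int\big((f')^2-Wf^2\big)v\,dr\ge0,\tag{4.5}$$

following the idea of Agmon [1], Brooks [4] and Li and Wang [8, 9]. The integrand vanishes wherever $f$ is a multiple of $e^{\pm\xi}$.

Suppose that $\operatorname{Vol}(M)=\infty$. Choose $R_1\ge R_0+1$ with $k_0^2\operatorname{Vol}(B_{R_1})\ge2(1+k_0^2)\operatorname{Vol}(B_{R_0+1})$. Let $f$ vanish outside $[R_0,t]$, and put

$$f=\begin{cases}\min\{r-R_0,1\}&\text{on }[R_0,R],\\ e^{-\xi}&\text{on }[R,t]\cap\{\xi\le\Xi-1\},\\ e^{1-\Xi}(\Xi-\xi)&\text{on }[R,t]\cap\{\xi\ge\Xi-1\}.\end{cases}$$

The interval $[R_0,R]$ contributes to (4.5) at most

$$(1+k_0^2)\operatorname{Vol}(B_{R_0+1})-k_0^2\operatorname{Vol}(B_R)\le-\tfrac12k_0^2\operatorname{Vol}(B_R).$$

Therefore $\frac12k_0^2\operatorname{Vol}(B_R)\le e^{2-2\Xi}\kappa(t)^2\operatorname{Vol}(B_t)$, which implies (4.4).

Suppose that $\operatorname{Vol}(M)<\infty$. Take $R_1=R_0$ and $S>t$. On $[R,t]$ put $f=\xi$ where $\xi\le1$, and $f=e^{\xi-1}$ where $\xi\ge1$. Let $f=e^{\Xi-1}$ on $[t,S]$, let it decrease linearly to zero on $[S,S+1]$, and let it vanish elsewhere. Then (4.5) gives

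$$w_N^2e^{2\Xi-2}\operatorname{Vol}(B_S\setminus B_t)\le\kappa(t)^2\operatorname{Vol}(M\setminus B_R)+e^{2\Xi-2}\operatorname{Vol}(M\setminus B_S).$$

Letting $S\to\infty$ and using the lower bound for $w_N$, we obtain (4.4) again.

Combining (4.2), (4.3) and (4.4) proves (4.1) with $C=C_1+65$. ▲

For constant $\kappa$ the theorem reads

$$\Gamma(t)\ge\Gamma(R)+2k(t-R)-C\Big(1+\log\frac{k^2}{k_0^2}\Big)\qquad\text{if }t>R\ge R_1,\quad k_0\le k\le\sqrt{\lambda(R)}.\tag{4.6}$$

Letting $t\to\infty$ recovers the classical bound $2\sqrt{\lambda(R)}\le\liminf\Gamma(t)/t$. In general we have the following law, however irregular $\lambda$ may be.

**Corollary 4.2.** *If $\lambda\not\equiv0$, then for every $\delta>0$*

$$\liminf_{t\to\infty}\frac{\Gamma(t+\delta)}{2\int_0^t\sqrt{\lambda(r)}\,dr}\ge1.$$

**Proof.** Apply (4.1) on $[R_1,t+\delta]$ with $\kappa(r)=\sqrt{\lambda(\min\{r,t\})}$. For $0<\varepsilon<1$, Young's inequality gives $\varpi X^{1/3}L^{2/3}\le\varepsilon X+C_\varepsilon H$. Hence

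$$\Gamma(t+\delta)-\Gamma(R_1)\ge(2-\varepsilon)\int_{R_1}^t\sqrt\lambda\,dr+\Big[\delta\sqrt{\lambda(t)}-(C+C_\varepsilon)\Big(1+\log\frac{\lambda(t)}{k_0^2}\Big)\Big].$$

The bracket is bounded below, and the integral diverges. ▲

**Remark 4.3.** None of the three terms in (4.1) can be improved. For the constant $2$, take $k$ constant in Proposition 3.1. A constant smaller than $\varpi$ would pass unchanged through the proof in §5.2, and would contradict the equality case of Theorem 1.4.

For the last term, let $K_1=1$ and $K_j=\exp\{4\sum_{i<j}K_i\}$. Apply Proposition 3.1 with $k=K_j$ on $[j,j+1)$. For large $j$ we then have $v(r)\le\Lambda\sqrt{K_j}\,e^{2K_j(r-j)}$ on this interval. With $t_j=j+(\log K_j)/(4K_j)$, it follows that $\operatorname{Vol}(B_{t_j}\setminus B_j)\le\Lambda/2$, so $\Gamma(t_j)-\Gamma(j)\to0$. Yet $\kappa\equiv K_j$ on $[j,t_j]$ has $L=0$ and $2X=\frac12\log K_j\sim H/4$.

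## 5. Geometric applications

The upper bounds in §5.1 and §5.2 are trivial if $\lambda\equiv0$. In proving them we therefore fix $k_0$ and $R_1$ as in Theorem 4.1. Note also that $v\le\Lambda e^\varphi$ implies $\log\operatorname{Vol}(B_r)\le\varphi(r)+O(\log r)$, so all the examples below satisfy the hypotheses on $\Gamma$.

### 5.1. The leading term: proof of Theorems 1.3 and 1.1

For large $R$, the function $\varphi(t)/(t-R)$ diverges at both ends of $(R,\infty)$. It thus has a minimum point $t_R$, at which

$$\varphi^\sharp(R)=\frac{\varphi(t_R)}{t_R-R}=\varphi'(t_R).\tag{5.1}$$

*Proof of (i).* Suppose that $2\sqrt{\lambda(R)}\ge(1+\varepsilon)\varphi^\sharp(R)$ for some $\varepsilon>0$ and arbitrarily large $R$. Apply (4.6) with $t=t_R$ and $2k=(1+\varepsilon)\varphi'(t_R)$. By (5.1),

$$\Gamma(t_R)\ge\Gamma(R)+(1+\varepsilon)\varphi(t_R)-O\big(\log\varphi'(t_R)\big).\tag{5.2}$$

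Since $\Gamma(R)\ge0$ for large $R$ and $\log\varphi'=o(\varphi)$, this contradicts $\limsup\Gamma/\varphi\le1$.

*Proof of (ii).* Suppose that $\kappa=(1+\varepsilon)\varphi'/2\le\sqrt\lambda$ on $[R,\infty)$, with $R$ fixed and large. In (4.1) we have $2X=(1+\varepsilon)(\varphi(t)-\varphi(R))$ and $L\le H=o(\varphi(t))$. Hence $\liminf\Gamma/\varphi\ge1+\varepsilon$, a contradiction.

*Equality.* For (ii), apply Proposition 3.1 with $k=\varphi'/2$.

For (i), choose $s_j\uparrow\infty$ and let $l_j$ be the tangent line to $\varphi$ at $s_j$. Since $\varphi(r)/r\to\infty$, we can arrange that

$$0<\varphi'(s_{j-1})<\varphi'(s_j),\qquad l_{j-1}(s_j)\le\varphi(s_j)/j\qquad(j\ge2).$$

The function $\psi=\sup_jl_j\le\varphi$ is convex. It equals $l_j$ on $[\rho_j,\rho_{j+1}]$, where $\rho_j\in[s_{j-1},s_j]$ is the point at which $l_{j-1}=l_j$. We have

$$\varphi'(s_j)(s_j-\rho_j)=\varphi(s_j)-l_{j-1}(\rho_j)\ge(1-1/j)\varphi(s_j),$$

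so $\varphi'(s_j)\ge(1-1/j)\varphi^\sharp(\rho_j)$.

Apply Proposition 3.1 with $2k$ equal to the right derivative of $\psi$. The resulting model has $1/v\in L^1(+\infty)$ and $v\le\Lambda e^\psi\le\Lambda e^\varphi$ for large $r$. For large $j$,

$$2\sqrt{\lambda(\rho_j)}\ge\varphi'(s_j)\ge(1-1/j)\varphi^\sharp(\rho_j).$$

This completes the proof of Theorem 1.3.

Finally, $\varphi=ar^\alpha\log^\beta r$ with $\alpha>1$ is admissible on a half line, and $\varphi(t)/\varphi'(t)\sim t/\alpha$. By (5.1), $t_R\sim\alpha R/(\alpha-1)$, and therefore

$$\varphi^\sharp(R)\sim a\alpha\Big(\frac\alpha{\alpha-1}\Big)^{\alpha-1}R^{\alpha-1}\log^\beta R .$$

Theorem 1.1 follows. ▲

**Remark 5.1.** Two variants come from the same argument.

First, if $\Gamma(r)\le ar^\alpha+O(1)$ with $\alpha>1$, then no limit is needed:

$$\lambda(R)<\frac{a^2\alpha^2}4\Big(\frac\alpha{\alpha-1}\Big)^{2(\alpha-1)}R^{2(\alpha-1)}\qquad\text{for all large }R.$$

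Indeed, (4.6) gives $\Gamma(R)\ge2k_0R-O(1)$, so (5.2) is impossible even with $\varepsilon=0$.

Second, if $\Gamma\sim\varphi$ in Theorem 1.1, the right hand side of (1.4) can be replaced by $a^2\alpha^2/4$. Otherwise, (4.6) with $t=(1+\eta)R$ and $2k=(1+\varepsilon)\varphi'(R)$ would give $(1+\eta)^\alpha-1\ge(1+\varepsilon)\alpha\eta$, which fails for small $\eta$.

### 5.2. The second term: proof of Theorem 1.4

Direct computation gives

$$q\asymp\frac{\varphi^2}{r^2},\qquad q'\sim\frac{2(\alpha-1)q}r,\qquad q''=O\Big(\frac{q'}r\Big).$$

Hence $(q')^{2/3}=o(q)$ and $(q')^{-1/3}=o(r)$. Put $g=(q')^{2/3}q^{-1/2}\asymp\varphi^{1/3}/r$. For fixed $R$ we then have $\int_R^tg\asymp\varphi(t)^{1/3}$ as $t\to\infty$.

Suppose that the conclusion fails. Then $\kappa^2:=q+\varpi_*(q')^{2/3}\le\lambda$ for some $\varpi_*>\varpi$ and all large $r$. The estimates above show that

$$2\kappa=\varphi'+(\varpi_*+o(1))g,\qquad(\log\kappa^2)'\sim\frac{q'}q,\qquad\kappa^{1/3}\big((\log\kappa^2)'\big)^{2/3}\sim g.$$

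In particular, $\kappa$ is eventually increasing.

Fix $\varepsilon>0$ with $(1+\varepsilon)\varpi<\varpi_*$. Both $\kappa$ and $(\log\kappa^2)'$ are asymptotic to a constant times a power of $r$ times a power of $\log r$. So there are $\eta>0$ and a large $R$ such that

$$G_I\le(1+\varepsilon)\int_Ig\,dr\qquad\text{whenever }I\subset[s,(1+\eta)s],\ s\ge R.$$

Divide $[R,t]$ into $O(\log t)$ such intervals, apply (4.1) on each, and add. Each error term is $O(\log t)$, so

$$\Gamma(t)\ge\varphi(t)+\big(\varpi_*-(1+\varepsilon)\varpi-o(1)\big)\int_R^tg\,dr-O(\log^2t).$$

Thus $\liminf(\Gamma-\varphi)/\varphi^{1/3}>0$, contrary to the hypothesis.

For equality, apply Proposition 3.1(b) with $k=\varphi'/2$ and $\gamma=(1-\varepsilon)q'(R)$. For fixed $N$ and $\varepsilon\in(0,1)$, its condition holds for large $R$, because $\gamma^{-1/3}=o(R)$. The lower limit in Theorem 1.4 is therefore at least $(1-\varepsilon)^{2/3}\varpi_N$. Let $\varepsilon\to0$ and $N\to\infty$. ▲

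### 5.3. The index of $\Delta+P(x)$: proof of Theorem 1.5

By the Cauchy–Schwarz inequality, $\int_S^{S+1}v\ge\big(\int_S^{S+1}1/v\big)^{-1}\ge1$ for large $S$. In particular $\operatorname{Vol}(M)=\infty$. Fix

$$1<c_0<c,\qquad\sigma_1>\frac{c_0+1}{c_0},\qquad\sigma_2>\frac{c_0}{c_0-1}.$$

For large $r$ we have $A\ge c_0^2(\varphi')^2/4\ge r^{-2}$.

Given a large $T$, define $S$ and $T'$ by $\varphi(S)=\sigma_1\varphi(T)$ and $\varphi(T')=\sigma_2\varphi(S)$. Put

$$f(r)=\begin{cases}e^{c_0(\varphi(r)-\varphi(S))/2}&\text{on }[T+1,S],\\ 1&\text{on }[S,S+1],\\ e^{c_0(\varphi(S+1)-\varphi(r))/2}&\text{on }[S+1,T'-1].\end{cases}$$

Let $f$ vanish outside $[T,T']$, and interpolate linearly on the two remaining unit intervals.

On the exponential pieces $(f')^2\le Af^2$. For $u=f\circ r$, the coarea formula therefore gives

$$\int_M\big(|\nabla u|^2-Pu^2\big)\le-\frac1{(S+1)^2}+e^{c_0(\varphi(T+1)-\varphi(S))+\Gamma(T+1)}+e^{c_0(\varphi(S+1)-\varphi(T'-1))+\Gamma(T')}.$$

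The two exponents are at most

$$\big(c_0+1-c_0\sigma_1+o(1)\big)\varphi(T)\qquad\text{and}\qquad\big(c_0-(c_0-1)\sigma_2+o(1)\big)\varphi(S).$$

Both coefficients are negative, and $S=O(T)$. Hence the integral is negative for large $T$.

Repeat the construction starting from $T'$, and so on. The resulting functions live on annuli with disjoint interiors, so the quadratic form is negative definite on their span. The number of these annuli inside $B_r$ is $\log\varphi(r)/\log(\sigma_1\sigma_2)+O(1)$, and $\log\varphi(r)\sim\alpha\log r$. Letting $c_0\to c$ and $\sigma_1\sigma_2\to(c+1)/(c-1)$ proves (1.5).

Optimality follows from Proposition 3.2 as $c_1\to c$ and $\varepsilon\to0$. ▲
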